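\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\OO}{\mathbb O}
\newcommand{\hW}{\widehat W}
\newcommand{\bW}{\mathbf W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\KL}{\mathsf C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}

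\title[Quasi-lisse simple affine vertex algebras and finite cells]
{Quasi-lisse simple affine vertex algebras and finite cells of affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the classification, due to Adamovi\'c, Dai and Sun,
of the noncritical levels at which a simple affine vertex algebra $L_k(\g)$ is
quasi-lisse. A nonzero semisimple point of the associated variety defines a
Whittaker functional, and we show that this functional survives an infinite
reduced sequence of twisting functors. For $k+h^\vee\in\Q_{>0}$ we deduce that
$L_k(\g)$ is quasi-lisse exactly when one explicit two-sided cell of the
integral Weyl group is finite. Lusztig's description of the finite cells turns
this condition into a count of roots, which we carry out by hand in every type.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

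\section{Introduction}

This paper concerns the simple affine vertex algebra $L_k(\g)$ attached to a
complex simple Lie algebra $\g$ and a noncritical level $k$. Adamovi\'c, Dai
and Sun \cite{ADS} recently found all pairs $(\g,k)$ for which it is
quasi-lisse. We give a short proof of their theorem, restated as
Theorem~\ref{thm:main}. One argument covers all types and all levels,
admissible or not. The types are separated only for a final count of roots.

Quasi-lisse vertex algebras, whose associated varieties are finite unions of
symplectic leaves, were introduced by Arakawa and Kawasetsu \cite{AK}. All
admissible levels give examples \cite{AAV}. Arakawa and Moreau found
nonadmissible levels at which the property holds \cite{AMJoseph} and others at
which it fails \cite{AMSheets}. The proof in \cite{ADS} first compares
different denominators of $k+h^\vee$, through parabolic Wakimoto modules and
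Fiebig's equivalence. It then settles the remaining levels in families or one
at a time, using singular vectors, Jantzen sums, Drinfeld--Sokolov reductions
and some thirty separately recorded calculations. We use none of these. Jin
\cite{Jin} has since determined the associated varieties in type $A$. We know
of no other proof of the full classification.

Our route is suggested by work of Shan, Yan and Zhao \cite{SYZ1,SYZ2,SYZ3}. In
simply-laced types they conjectured that quasi-lisse levels correspond to
distinguished nilpotent orbits. They also introduced the two-sided cell used
below, identified its orbit by truncated induction, and proposed that a left
cell indexes the simple modules in the vacuum block. Their model is the theory
of primitive ideals of Joseph and Vogan. (We understand that Dhillon and
F\ae rgeman have announced an affine version of that theory. It is not needed
here.) Jiang, Song and Wu \cite{JSW} use the same cell to describe generators
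of the maximal ideal of $V^k(\g)$. The step that we add is a direct link
between the cell and the associated variety. It is proved in
Section~\ref{sec:whittaker}.

\subsection{Notation and scope}
Let $\h$ be a Cartan subalgebra of $\g$, with roots $\Phi\supset\Phi^+$,
highest root $\theta$, Weyl group $W$, weight lattice $P$, coroot lattice
$Q^\vee$ and Weyl vector $\rho$. The invariant form with $(\theta,\theta)=2$
is used to identify $\g$ and $\h$ with their duals. We write $r\in\{1,2,3\}$
for the lacing number and put $t=k+h^\vee\ne0$.

Let $V=V^k(\g)$ be the universal affine vertex algebra, $I$ its maximal proper
graded ideal, and $L_k=L_k(\g)=V/I$. Write $a(n)=az^n$ for $a\in\g$. The
projection $\sigma\colon V\to V/C_2(V)=\C[\g]$ is $\g$-equivariant and is
determined by
\begin{equation}\label{eq:symbol}
 \sigma(\mathbf1)=1,\qquad
 \sigma(a(-n)v)=\delta_{n,1}\,(a,\cdot)\,\sigma(v)\quad(n\ge1).
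\end{equation}
The associated variety $X\subseteq\g$ of $L_k$ is the zero set of $\sigma(I)$.
By \cite[Lemma~6.1]{AK}, $L_k$ is quasi-lisse exactly when $X$ consists of
nilpotent elements. Since $X$ is closed and stable under conjugation, it
contains the semisimple parts of its elements. Therefore
\begin{equation}\label{eq:cartan}
 L_k\text{ is quasi-lisse}\quad\Longleftrightarrow\quad X\cap\h=\{0\}.
\end{equation}

If $I\ne0$, its lowest graded piece is killed by all positive modes. By the
Sugawara formula, its degree is $(\lambda,\lambda+2\rho)/2t$ for a dominant
$\lambda\in P$, and this forces $t\in\Q_{>0}$. For every other $t$ we have
$X=\g$, so $L_k$ is not quasi-lisse. In all proofs we may thus assume that
\[
 t=p/q,\qquad p,q\in\Z_{>0},\qquad\gcd(p,q)=1.
\]
The paper \cite{ADS} also tabulates $X$ in small rank and in types $E_7,E_8$.
Those tables are a separate result, which we do not address.

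\subsection{The quasi-lisse levels}
\begin{theorem}[{\cite[Theorem~1.1]{ADS}}]\label{thm:main}
Suppose $k\ne-h^\vee$. Then $L_k(\g)$ is quasi-lisse exactly when $k+h^\vee$
is a positive rational number whose reduced form $p/q$ meets the requirement
listed for $\g$ below.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}ll@{}}\toprule
$\g$&Requirement\\\midrule
$A_n$, $n\ge1$&$p\ge n+1$\\
$B_n$, $n\ge2$&for $pq$ odd, $2n\le3(p-1)$;\quad
               for $pq$ even, $p>n$ and $p\ne2n-1$\\
$C_n$, $n\ge2$&for $q$ odd, $p\ge\lceil n/2\rceil+1$ and $p\ne n$;\quad
               for $q$ even, $p\ge n+2$\\
$D_n$, $n\ge4$&either $p\ge2\lceil n/2\rceil$, or $2n/3<p\le n-2$ with $p$ even\\
$E_6$&$p=6$, $p=7$ or $p\ge9$\\
$E_7$&$p=6$, $p=8$ or $p\ge10$\\
$E_8$&$p=6$ or $p\ge9$\\
$F_4$&either $p\ge5$, or $p=3$ with $q$ odd\\
$G_2$&for $3\nmid q$, $p\ge2$;\quad for $3\mid q$, $p\ge4$\\\bottomrule
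\end{tabular}
\end{center}
\end{theorem}

We derive the table from a uniform criterion. Put $R=\Phi$ if $\gcd(q,r)=1$,
and $R=\Phi^\vee$ otherwise. Let $\g'$ be the simple Lie algebra whose root
system is dual to $R$. For $\nu\in P$ set
\[
 R_\nu=\{\gamma\in R^+:(\nu,\gamma)\in p\Z\},\qquad
 \pi_\nu=\prod_{\gamma\in R_\nu}\gamma\in\C[\h],\qquad
 E_\nu=\C[W]\,\pi_\nu .
\]
The Springer representation of a nilpotent orbit will always mean the one
attached to the trivial local system, with the regular orbit giving the trivial
representation. An orbit is distinguished when no proper Levi subalgebra
intersects it.

\begin{theorem}\label{thm:uniform}
The $W$-module $E_\rho$ is the Springer representation of a nilpotent orbit
$\OO_\rho$ of $\g'$, which has codimension $2|R_\rho|$ in the nilpotent cone.
The vertex algebra $L_{p/q-h^\vee}(\g)$ is quasi-lisse if and only if
$\OO_\rho$ is distinguished.
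\end{theorem}

The denominator enters only through $\gcd(q,r)$, so the comparison of
denominators in \cite{ADS} is a consequence.

\subsection{How semisimple points are detected}
Twisting functors preserve the class of $L_k$-modules, and they act on
numerators of characters as simple reflections. If $L_k$ is quasi-lisse, they
can produce only finitely many simple modules from it
(Section~\ref{sec:twisting}). Suppose instead that $0\ne h\in X\cap\h$.
Evaluation at $h$ is a functional on $L_k$, and an explicit formula carries it
across each wall met by a suitable ray in the alcove picture. The twisting
functors along this ray therefore never kill $L_k$, and they produce simple
modules of arbitrarily large conformal weight (Section~\ref{sec:whittaker}).
Thus quasi-lisseness can be read from characters.

\subsection{How the levels are found}
Section~\ref{sec:cells} translates the condition on characters into finiteness
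of a cell and proves Theorem~\ref{thm:uniform}.
Sections~\ref{sec:classical}--\ref{sec:E} evaluate the criterion. There are two
deep inputs, both stated in Section~\ref{sec:facts}. One is the
Kashiwara--Tanisaki character formula, which \cite{ADS} also uses. The other is
the theory of cells in affine Weyl groups, due to Lusztig and Lusztig--Xi.
Neither refers to vertex algebras or their associated varieties. No result of
\cite{ADS,Jin,JSW} and no conjecture of \cite{SYZ1,SYZ2,SYZ3} is used.

\section{Twisting functors and modules over \texorpdfstring{$L_k(\g)$}{Lk(g)}}
\label{sec:twisting}
We recall the twisting functors and obtain a necessary condition for
quasi-lisseness.

\subsection{Numerators and twisting functors}
Let $\widehat\g=\g[z^{\pm1}]\oplus\C K\oplus\C d$, with Weyl group $\hW$,
simple roots $\alpha_i$, simple reflections $s_i$ and negative Chevalley
generators $f_i$. We denote by $M(\mu)$ and $L(\mu)$ the Verma module and the
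simple module of highest weight $\mu-\widehat\rho$, where
$\widehat\rho=h^\vee\Lambda_0+\rho$. Thus $L_k=L(\Lambda)$ with
$\Lambda=t\Lambda_0+\rho$. The elements of $\hW\Lambda$ are
\begin{equation}\label{eq:orbit}
 \mu=t\Lambda_0+\bar\mu-\frac{|\bar\mu|^2-|\rho|^2}{2t}\,\delta,
 \qquad\bar\mu\in W\rho+tQ^\vee .
\end{equation}
In particular $\bar\mu$ determines $\mu$, and $(u\Lambda)(d)\to-\infty$ as the
length of $u\in\hW$ tends to infinity.

Let $\Delta=e^{\widehat\rho}\prod_{\beta>0}(1-e^{-\beta})^{\operatorname{mult}\beta}$
be the Weyl--Kac denominator and put $N_\mu=\Delta\ch L(\mu)$. Since $N_\mu$ is
$e^\mu$ plus lower terms, expansions $\sum c_\mu N_\mu$ with support bounded
above are unique. The group $\hW$ acts on formal sums by $ue^\mu=e^{u\mu}$. We
call a subset $\cS\subseteq\hW\Lambda$ \emph{stable} if $\hW$ preserves the
linear span of $\{N_\mu:\mu\in\cS\}$.

Let $f\in\widehat\g$ be a real root vector. The Ore localization $M_f$ of a
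$\widehat\g$-module $M$ is the direct limit of copies $f^{-j}\otimes M$,
$j\ge0$, under the identifications $f^{-j}\otimes m=f^{-j-1}\otimes fm$. For
$x\in\widehat\g$ and $j\ge1$ the action is given by the finite sum
\begin{equation}\label{eq:ore}
 x\,(f^{-j}\otimes m)=\sum_{i\ge0}\binom{j+i-1}{i}\,
 f^{-j-i}\otimes\bigl((\ad f)^ix\bigr)m .
\end{equation}
Let $S_fM$ be the cokernel of $M\to M_f$. Let $\dot s_i$ be the usual
automorphism of $\widehat\g$ lifting $s_i$. The \emph{twisting functor} $T_i$
sends $M$ to $S_{f_i}M$, with $x$ acting as $\dot s_i(x)$. It is right exact.
We need one standard property, due to Arkhipov \cite{Ark}; see
\cite[Section~4]{ABGG}, and \cite[Section~6]{AL} for finite type. If
$u=s_{i_1}\cdots s_{i_l}$ is reduced, then $T_{i_1}\cdots T_{i_l}M(\mu)$ is a
weight module and
\begin{equation}\label{eq:verma}
 \ch T_{i_1}\cdots T_{i_l}M(\mu)=\ch M(u\mu).
\end{equation}

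The next two lemmas are of a familiar kind; compare \cite{ABGG,FK}.

\begin{lemma}\label{lem:reflection}
Let $\mu\in\hW\Lambda$. Every simple subquotient of $T_iL(\mu)$ is some
$L(\nu)$ with $\nu\in\hW\Lambda$, and has finite multiplicity. Either
$T_iL(\mu)=0$ and $s_iN_\mu=-N_\mu$, or $\Delta\ch T_iL(\mu)=s_iN_\mu$.
\end{lemma}
\begin{proof}
The first claim follows from right exactness, \eqref{eq:verma} and the linkage
principle at a noncritical level \cite{KK}. Write
$\Delta=(1-e^{-\alpha_i})\Delta'$, so that $s_i\Delta'=e^{-\alpha_i}\Delta'$.
The $f_i$-torsion vectors of $L=L(\mu)$ form a submodule. If it equals $L$,
then $T_iL=0$ and $\ch L$ is $s_i$-invariant, so $s_iN_\mu=-N_\mu$. Otherwise
$L=\C[f_i]\otimes U$ for a sum $U$ of weight subspaces, and
$S_{f_i}L=f_i^{-1}\C[f_i^{-1}]\otimes U$. Then $N_\mu=\Delta'\ch U$ and
$\Delta\ch T_iL=\Delta'e^{-\alpha_i}s_i(\ch U)=s_iN_\mu$.
\end{proof}

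An $L_k$-module is a smooth $\widehat\g$-module of level $k$ on which all modes
$v_{(l)}$ of all $v\in I$ vanish.

\begin{lemma}\label{lem:preserve}
If $M$ is an $L_k$-module, then so is $T_iM$.
\end{lemma}
\begin{proof}
Let $f=a(n)$ with $a\in\g_\alpha$. By \eqref{eq:ore}, $M_f$ is smooth. For
$v\in I$ we have
\[
 [f,v_{(l)}]=\sum_{j\ge0}\binom nj\bigl(a(j)v\bigr)_{(l+n-j)} .
\]
The operators $a(j)$, $j\ge0$, preserve $I$, do not raise the degree, and add
$\alpha$ to the weight. Hence $A_j=(\ad f)^jv_{(l)}$ is a combination of modes
of elements of $I$, and it is zero for large $j$. For $m\in M_f$,
\[
 f^Nv_{(l)}m=\sum_{j=0}^N\binom Nj A_jf^{N-j}m .
\]
When $N$ is large, in each term either $A_j=0$ or $f^{N-j}m$ lies in the image
of $M$. So the sum is zero, and $v_{(l)}m=0$ because $f$ is invertible on
$M_f$. Thus $S_fM$ is an $L_k$-module.

Finally, $\dot s_i$ comes from an automorphism of $\g$ if $i\ne0$, and
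$\dot s_0$ is such an automorphism composed with a spectral flow. Automorphisms
of $\g$ preserve $I$. Spectral flow sends $L_k$-modules to $L_k$-modules by
\cite[Section~2]{Li}.
\end{proof}

\subsection{A necessary condition}
The finiteness argument in the next proof is the usual one; compare \cite{AK}.

\begin{proposition}\label{prop:necessary}
If $L_k$ is quasi-lisse, then $\Lambda$ belongs to a finite stable set.
\end{proposition}
\begin{proof}
Let $v\in I$ have degree $D$ and $\h$-weight zero. On the top space of a
highest-weight module, $v_{(D-1)}$ acts through an element of $U(\g)$ of order
at most $D$ whose symbol in degree $D$ is $\sigma(v)$ \cite{FZ}. Its eigenvalue
on the highest-weight vector of $L(\mu)$ is therefore $F_v(\bar\mu)$, where
\[
 F_v=\sigma(v)|_\h+(\text{terms of degree less than }D)\in\C[\h].
\]
Symbols of vectors of nonzero weight vanish on $\h$. So by \eqref{eq:cartan}
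the polynomials $\sigma(v)|_\h$ generate an ideal of finite codimension, and
then so do the $F_v$. Hence the set $\cS$ of those $\mu\in\hW\Lambda$ for which
$L(\mu)$ is an $L_k$-module is finite. It contains $\Lambda$, and it is stable
by Lemmas~\ref{lem:reflection} and~\ref{lem:preserve}.
\end{proof}

\section{Semisimple points and Whittaker functionals}\label{sec:whittaker}
We now prove the converse of Proposition~\ref{prop:necessary}. We first move a
functional across a single wall, and then repeat the step along a ray.

\subsection{Crossing one wall}
Fix $0\ne h\in\h$. Choose $\eta\in\h_\R$ that is annihilated by exactly the
same roots as $h$. After conjugating both by $W$, we may assume that $\eta$ is
dominant. Define a linear form $\psi$ on $\g[z^{\pm1}]$ by
\[
 \psi(a(n))=\delta_{n,-1}\,(a,h).
\]
For $y\in\h_\R$, $\gamma\in\Phi\cup\{0\}$ and $n\in\Z$, give the space
$\g_\gamma z^n$ the \emph{$y$-degree} $\gamma(y)+n$. Here $\g_0=\h$. Put
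\begin{equation}\label{eq:ky}
 \kk_y=\bigoplus_{\substack{\gamma(\eta)\ge0\\ \gamma(y)+n<0}}\g_\gamma z^n
 \ \oplus\bigoplus_{\substack{\gamma(\eta)<0\\ \gamma(y)+n<-1}}\g_\gamma z^n .
\end{equation}
This space is constant on each alcove of the arrangement of hyperplanes
$\gamma+n=0$, $\gamma\in\Phi$, $n\in\Z$. A \emph{Whittaker functional at $y$}
on a $\widehat\g$-module $M$ is a nonzero linear map $\phi\colon M\to\C$ such
that
\[
 \phi(xm)=\psi(x)\phi(m)\qquad(x\in\kk_y,\ m\in M).
\]

The $y$-degree is the grading of Moy and Prasad \cite{MP}. The following lemma
is an algebraic relative of the exchange of roots used for Fourier coefficients
of automorphic forms \cite{GRS}. Its core is the Weyl algebra computation
behind Kashiwara's lemma on $D$-modules.

\begin{lemma}\label{lem:wall}
Suppose that $y$ lies on the hyperplane $\alpha+n=0$, where $\alpha(\eta)>0$,
and on no other hyperplane of the arrangement. Let
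$y_\pm=y\pm\varepsilon\eta$ for small $\varepsilon>0$, and let
$0\ne f\in\g_\alpha z^n$. If $M$ has a Whittaker functional at $y_-$, then
$S_fM$ has one at $y_+$.
\end{lemma}
\begin{proof}
Take $0\ne e\in\g_{-\alpha}z^{-n-1}$. The $y$-degrees of $f$ and $e$ are $0$
and $-1$, so
\[
 \kk_{y_-}=\kk_y\oplus\C f,\qquad\kk_{y_+}=\kk_y\oplus\C e,\qquad
 \psi(e)=\psi(f)=0 .
\]
The bracket $[e,f]$ lies in $\h z^{-1}\subset\kk_y$, and $\psi([e,f])$ is a
nonzero multiple of $\alpha(h)\ne0$. Rescale $e$ so that $\psi([e,f])=1$.

We claim that
\begin{equation}\label{eq:normalize}
 [e,\kk_y]+[f,\kk_y]\subseteq\kk_y\cap\ker\psi .
\end{equation}
The right side contains everything of $y$-degree less than $-1$. This covers
$[e,\kk_y]$ and the bracket of $f$ with the second sum in \eqref{eq:ky}. The
bracket of $f$ with the first sum has negative $y$-degree and positive
$\ad\eta$-eigenvalue. It thus lies in the first sum and is killed by $\psi$.
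This proves the claim.

Let $\overline M$ be the quotient of $M$ by the span of all $xm-\psi(x)m$ with
$x\in\kk_y$. By \eqref{eq:normalize}, $e$ and $f$ act on $\overline M$, and
there $[e,f]=1$. A Whittaker functional $\phi$ at $y_-$ is a nonzero functional
on $\overline M$ that kills $f\overline M$. Consequently
$\phi(e^jfm)=j\,\phi(e^{j-1}m)$ for $j\ge1$. Hence the formulas
\begin{equation}\label{eq:transport}
 \phi'(1\otimes m)=0,\qquad
 \phi'(f^{-j}\otimes m)=\frac{\phi(e^{j-1}m)}{(j-1)!}\quad(j\ge1)
\end{equation}
respect the identifications in $M_f$. They define a functional $\phi'$ on
$S_fM$, which is nonzero by the case $j=1$.

The value $\phi'(f^{-j}\otimes m)$ depends only on $j$ and the image of $m$ in
$\overline M$. Apply $\phi'$ to \eqref{eq:ore}. For $x\in\kk_y$ the terms with
$i\ge1$ vanish by \eqref{eq:normalize}, and $\phi'\circ x=\psi(x)\phi'$. For
$x=e$ the terms with $i\ge2$ vanish, and $[f,e]$ acts on $\overline M$ as $-1$.
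Thus
\[
 \phi'\bigl(e(f^{-j}\otimes m)\bigr)
 =\phi'(f^{-j}\otimes em)-j\,\phi'(f^{-j-1}\otimes m)=0
\]
by \eqref{eq:transport}. So $\phi'$ is a Whittaker functional at $y_+$.
\end{proof}

\subsection{A criterion in terms of characters}
\begin{proposition}\label{prop:ray}
If $L_k$ is not quasi-lisse, there is an infinite sequence $i_1,i_2,\dots$ such
that, for every $l$, the word $s_{i_1}\cdots s_{i_l}$ is reduced and
$T_{i_l}\cdots T_{i_1}L_k\ne0$.
\end{proposition}
\begin{proof}
Take $0\ne h\in X\cap\h$ and choose $\eta$ as above. Let $y$ lie in the
fundamental alcove $\cA=\{y:0<\alpha(y)<1\text{ for }\alpha\in\Phi^+\}$. Then
$\kk_y$ is the sum of $z^{-1}\g[z^{-1}]$ and the negative root spaces of $\g$
that commute with $h$. By \eqref{eq:symbol} and the equivariance of $\sigma$,
the map $v\mapsto\sigma(v)(h)$ is a Whittaker functional at $y$ on $V$. It
factors through $L_k$ because $h\in X$.

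For generic $y\in\cA$, the ray $y+\R_{\ge0}\eta$ meets the hyperplanes one at a
time. It passes through infinitely many alcoves $u_l\cA$, where
$u_l=s_{i_1}\cdots s_{i_l}$. These words are reduced, since a ray cannot cross
a hyperplane twice. At the $l$th crossing the affine root
$-u_{l-1}\alpha_{i_l}$ changes from negative to positive, so its linear part is
positive on $\eta$. A vector for this root is
$f^{(l)}=\dot s_{i_1}\cdots\dot s_{i_{l-1}}(f_{i_l})$. By Lemma~\ref{lem:wall}
and induction, $S_{f^{(l)}}\cdots S_{f^{(1)}}L_k$ has a Whittaker functional,
so it is nonzero. Its twist by $\dot s_{i_1}\cdots\dot s_{i_l}$ is
$T_{i_l}\cdots T_{i_1}L_k$.
\end{proof}

\begin{theorem}\label{thm:stable}
The vertex algebra $L_k$ is quasi-lisse if and only if $\Lambda$ belongs to a
finite stable set.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{prop:necessary}. Conversely, let
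$\cS\ni\Lambda$ be finite and stable. By Lemma~\ref{lem:reflection}, each
$T_iL(\mu)$ with $\mu\in\cS$ has finite length, with composition factors
labelled by $\cS$. By right exactness, the same holds for every module
$M_l=T_{i_l}\cdots T_{i_1}L_k$.

Suppose that $L_k$ is not quasi-lisse, and take the sequence of
Proposition~\ref{prop:ray}. By \eqref{eq:verma}, $M_l$ is a nonzero quotient of
a module with character $\ch M(u_l^{-1}\Lambda)$. Hence some $\mu\in\cS$
satisfies $\mu(d)\le(u_l^{-1}\Lambda)(d)$. The right side tends to $-\infty$ by
\eqref{eq:orbit}, which contradicts the finiteness of $\cS$.
\end{proof}

\section{Cells of the integral Weyl group}\label{sec:cells}
In this section we express the condition of Theorem~\ref{thm:stable} through
cells and prove Theorem~\ref{thm:uniform}.

\subsection{The integral Weyl group}
The real root $\alpha+n\delta$ is integral for $\Lambda$ when
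$2nt/(\alpha,\alpha)\in\Z$. If $\gcd(q,r)=1$, this says that $q\mid n$.
Otherwise it says that $q\mid n$ for long $\alpha$ and $(q/r)\mid n$ for short
$\alpha$. In the coordinate $\bar\mu$, the corresponding reflection fixes the
hyperplane $(\bar\mu,\alpha)=-nt$. So the integral Weyl group
$\bW\subseteq\hW$ is the affine Weyl group of the arrangement
\[
 (\,\cdot\,,\gamma)=jp\qquad(\gamma\in R^+,\ j\in\Z).
\]
Its simple reflections are those in the walls of the alcove $\cA_p$ defined by
$0<(\,\cdot\,,\gamma)<p$ for $\gamma\in R^+$. It has finite index in $\hW$ and
preserves $P$.

For $\nu\in P$, let $\xi_\nu$ be the point of $\bW\nu$ in the closure of
$\cA_p$. Its stabilizer is a finite standard parabolic subgroup, whose longest
element we call $w_\nu$. The linear parts of this stabilizer form a conjugate
of the reflection subgroup of $W$ with positive roots $R_\nu$. In particular
$\ell(w_\nu)=|R_\nu|$.

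\subsection{Known results on cells and characters}\label{sec:facts}
Let $\KL_x=\sum_yP_{y,x}(1)\,y$ be the Kazhdan--Lusztig basis of $\Z[\bW]$.
Write $[b:\KL_x]$ for the coefficient of $\KL_x$ in $b\in\Z[\bW]$. The preorder
$\le_L$ is generated by the relations $x\le_Ly$ for $[s\KL_y:\KL_x]\ne0$ with
$s$ simple. The preorder $\le_R$ is its mirror image, and the two together
generate $\le_{LR}$. Their equivalence classes are the left, right and
two-sided cells.

We use three elementary facts from \cite{KL}, and their mirror images. The left
ideal $\Z[\bW](1+s)$ is spanned by the $\KL_x$ with $xs<x$. If $x\le_Ly$ and
$ys<y$, then $xs<x$. If $\ell(xy)=\ell(x)+\ell(y)$, then $xy\le_Ly$. It follows
that $x\le_Lw_\nu$ exactly when $x$ is the longest element sending $\xi_\nu$ to
$x\xi_\nu$.

The deeper facts are the following. Here $\mathbf a$ is Lusztig's function.
\begin{enumerate}
\item[(C1)] (\cite{L12}; see also \cite[Chapters 13--15 and 18]{Lbook}.)
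The structure constants of the basis $\KL_x$ are nonnegative. There are
finitely many left cells. Within a two-sided cell, each left cell meets each
right cell. If $x\le_Ly$ and $x\sim_{LR}y$, then $x\sim_Ly$. If $x\le_{LR}y$
and $\mathbf a(x)=\mathbf a(y)$, then $x\sim_{LR}y$. Finally,
$\mathbf a(w_\nu)=\ell(w_\nu)$.
\item[(C2)] (\cite{LX}.) Every two-sided cell contains an element $x$ such that
$sx>x$ for all simple reflections $s$ of $W$. This condition says that $x\cA_p$
lies in the dominant chamber.
\item[(C3)] (\cite[Theorems 4.8 and 8.1]{L4}; for the last sentence see
\cite[Proposition~4.8]{Yun}.) The two-sided cells of $\bW$ are in bijection
with the nilpotent orbits of $\g'$. The value of $\mathbf a$ on a cell is half
the codimension of its orbit in the nilpotent cone. A cell is finite if and
only if its orbit is distinguished. If the cell contains the longest element of
a finite standard parabolic subgroup $W_J$, then the Springer representation of
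its orbit is the truncated induction $j_{W_J}^W(\mathrm{sgn})$.
\item[(M)] (Macdonald, Lusztig--Spaltenstein; see \cite[Section~11.2]{Carter}.)
For a reflection subgroup $W'$ of a Weyl group $W$, the product of the positive
roots of $W'$ generates the $W$-module $j_{W'}^W(\mathrm{sgn})$. This module is
irreducible. It occurs once in that degree of $\C[\h]$ and in no lower degree.
\item[(KT)] (\cite[Theorem~1.1]{KT}.) Let $\xi$ be a weight of nonzero level
that pairs nonnegatively with its positive integral real coroots. If $x$ is the
longest element of its integral Weyl group sending $\xi$ to $x\xi$, then
\begin{equation}\label{eq:KT}
 N_{x\xi}=\sum_y\,[y:\KL_x]\,e^{y\xi},
\end{equation}
where the sum and the Kazhdan--Lusztig basis refer to that group.
\end{enumerate}
In \eqref{eq:KT}, the coefficient $[y:\KL_x]$ is the signed inverse
Kazhdan--Lusztig polynomial $(-1)^{\ell(y)-\ell(x)}Q_{x,y}(1)$.

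Let $\OO_\nu$ be the orbit attached to the two-sided cell of $w_\nu$. By (C1),
(C3) and (M), it has codimension $2|R_\nu|$ and Springer representation
$E_\nu$.

\subsection{The cell of the vacuum}
Let $x_0\in\bW$ be the longest element with $x_0\xi_\rho=\rho$, and put
\[
 \mathcal I=\{x\in\bW:x_0\le_Lx\le_Lw_\rho\}.
\]

\begin{lemma}\label{lem:interval}
The weight $\Lambda$ belongs to a finite stable set if and only if $\mathcal I$
is finite.
\end{lemma}
\begin{proof}
Formula \eqref{eq:KT} applies to $\xi=x_0^{-1}\Lambda$ and all
$x\le_Lw_\rho$. For any other $x$, some simple reflection $s$ fixes $\xi$ and
satisfies $xs>x$. Then $[y+ys:\KL_x]=0$ for all $y$, and the right side of
\eqref{eq:KT} is zero. Now let $x\le_Lw_\rho$ and let $s$ be any simple
reflection of $\bW$. From $[sy:\KL_x]=\sum_{x'}[y:\KL_{x'}][s\KL_{x'}:\KL_x]$
we obtain
\[
 sN_{x\xi}=\sum_{x'\le_Lw_\rho}[s\KL_{x'}:\KL_x]\,N_{x'\xi}.
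\]
By uniqueness of such expansions, a stable set containing $\Lambda=x_0\xi$
contains $\mathcal I\xi$. As $x\mapsto x\xi$ is injective on $\mathcal I$, this
proves one implication.

Suppose that $\mathcal I$ is finite. The same formula shows that $\bW$
preserves the span $F$ of the $N_{x\xi}$, $x\in\mathcal I$. In each of the
finitely many cosets of $\hW/\bW$, choose an element $u$ of minimal length. It
sends the positive integral roots of $\xi$ to positive roots. So (KT) applies
to $u\xi$, and conjugation by $u$ identifies the integral Coxeter systems of
$\xi$ and $u\xi$. Hence $N_{ux\xi}=uN_{x\xi}$. The numerators labelled by the
finite set $\bigcup_uu\mathcal I\xi$ therefore span $\sum_uuF$, which is
preserved by $\hW$.
\end{proof}

For $\nu=\rho$, the next lemma and the factorization in its proof are
essentially contained in \cite[Propositions 3.2 and 4.8]{JSW}. General $\nu$
will be used in type $E$.

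\begin{lemma}\label{lem:vacuum}
For every $\nu\in P$ one has $w_\nu\le_{LR}x_0\le_Lw_\rho$. Consequently
$x_0\sim_{LR}w_\rho$, and $\OO_\nu=\OO_\rho$ whenever $|R_\nu|=|R_\rho|$.
\end{lemma}
\begin{proof}
The condition in (C2) is constant on right cells. By (C1) and (C2), there is
thus an element $x\sim_Lw_\nu$ for which $x\cA_p$ lies in the dominant chamber.
Put $\lambda=x\xi_\nu\in P$. Since $x$ is the longest element sending $\xi_\nu$
to $\lambda$, every hyperplane of the arrangement through $\lambda$ separates
$x\cA_p$ from $\cA_p$. No wall of the dominant chamber does so. Hence $\lambda$
is regular dominant, and $(\lambda,\gamma)\ge(\rho,\gamma)$ for $\gamma\in R^+$.

It also follows that the hyperplanes separating $x\cA_p$ from $\cA_p$ are
precisely
\[
 (\,\cdot\,,\gamma)=jp,\qquad\gamma\in R^+,\quad0<jp\le(\lambda,\gamma).
\]
The same description holds for $x_0$, with $\rho$ in place of $\lambda$. So
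each hyperplane for $x_0$ is one for $x$, which means that
$\ell(x)=\ell(x_0)+\ell(x_0^{-1}x)$. Therefore $w_\nu\sim_Lx\le_Rx_0$. The
relation $x_0\le_Lw_\rho$ holds by the choice of $x_0$. The first consequence
is the case $\nu=\rho$. The second follows from (C1), since
$\mathbf a(w_\nu)=|R_\nu|$.
\end{proof}

The last lemma is a standard consequence of (C1).

\begin{lemma}\label{lem:left}
A two-sided cell that contains a finite left cell is finite.
\end{lemma}
\begin{proof}
Let $\Gamma,\Gamma'$ be left cells in one two-sided cell, with $\Gamma$ finite.
Choose $x\in\Gamma$ and $x'\in\Gamma'$ with $x\sim_Rx'$. By positivity,
$\KL_{x'}$ occurs in $\KL_xb$ for some product $b$ of elements $\KL_s=1+s$.
Given $y'\in\Gamma'$, there is another such product $b'$ for which $\KL_{y'}$
occurs in $b'\KL_{x'}$, and hence in $b'\KL_xb$. So $\KL_{y'}$ occurs in
$\KL_yb$ for some $y\le_Lx$. Then $y'\le_Ry\le_Lx$, and (C1) gives
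$y\in\Gamma$. Thus $\Gamma'$ lies in the union of the supports of the finitely
many elements $\KL_yb$, $y\in\Gamma$. Since there are only finitely many left
cells, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The first assertion was noted in Section~\ref{sec:facts}. By
Theorem~\ref{thm:stable} and Lemma~\ref{lem:interval}, $L_k$ is quasi-lisse
exactly when $\mathcal I$ is finite. The set $\mathcal I$ contains the left
cell of $w_\rho$. By Lemma~\ref{lem:vacuum}, it is contained in the two-sided
cell of $w_\rho$. By Lemma~\ref{lem:left}, it is therefore finite exactly when
this two-sided cell is finite. Now apply (C3).
\end{proof}

To evaluate the criterion we need the Bala--Carter lists of distinguished
orbits \cite[Sections 8.2 and 8.4]{CM} and one further classical fact.
\begin{enumerate}
\item[(D)] Let $H$ be the semisimple element of an $\mathfrak{sl}_2$-triple of
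a distinguished orbit. The orbit is even, so it is induced from the zero orbit
of the centralizer of $H$ \cite[Sections 7.1 and 8.2]{CM}. Its Springer
representation is therefore generated by the product $\pi^H$ of the positive
roots that vanish on $H$ \cite[Section~3]{LS}.
\end{enumerate}

\section{Quasi-lisse levels in types \texorpdfstring{$A,B,C,D$}{A, B, C, D}}
\label{sec:classical}
In type $A_n$ only the regular orbit is distinguished. Thus $L_k$ is
quasi-lisse exactly when $R_\rho$ is empty. The heights of the positive roots
are $1,\dots,n$, so this means $p\ge n+1$. In the other classical types we
compare the monomials of $\pi_\rho$ with those of $\pi^H$.

\subsection{Products of roots}
Use the standard coordinates $x_1,\dots,x_n$. Up to a scalar and a signed
permutation, the product of the positive roots of a reflection subgroup of
$W(B_n)$ is a product, over disjoint sets of variables, of polynomials
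\[
 \prod_{i<j}(x_i-x_j),\qquad\prod_{i<j}(x_i^2-x_j^2),\qquad
 \prod_ix_i\prod_{i<j}(x_i^2-x_j^2).
\]
Up to sign these are determinants $\det(x_i^{d_j})$, with exponents
$(0,1,2,\dots)$, $(0,2,4,\dots)$ and $(1,3,5,\dots)$ respectively. Hence all
monomials of such a product have the same multiset of exponents. Let $m_j$ be
the number of variables with exponent $j$. We call $(m_0,m_1,\dots)$ the
\emph{profile} of the product. Its sum is $n$.

\begin{lemma}\label{lem:profile}
In types $B,C,D$, the orbit $\OO_\rho$ is distinguished if and only if
$\pi_\rho$ has the same profile as $\pi^H$ for some distinguished orbit of
$\g'$.
\end{lemma}
\begin{proof}
If $\pi_\rho$ and $\pi^H$ generate isomorphic $W$-modules, then by (M) they
generate the same space of polynomials. Their profiles then agree.

For the converse, expand each determinant of the first kind along its columns
with even exponents. This writes a product of roots as a sum of products of
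determinants of the second and third kinds. The summands transform by distinct
characters of the group of sign changes. So each of them lies in the
$W(B_n)$-module generated by the original product. The profile determines such
a summand up to sign and a permutation of the variables, because $m_{2i}$ and
$m_{2i+1}$ count its factors of the second and third kinds of size greater than
$i$. Two products with the same profile thus generate the same irreducible
$W(B_n)$-module. By (D), this finishes the proof in types $B,C$.

In type $D$, the element $H$ has a zero coordinate, since the parts of a
distinguished partition are odd. Changing the sign of that coordinate preserves
$\pi^H$ up to sign. So the irreducible $W(D_n)$-module generated by $\pi^H$ is
already $W(B_n)$-stable. It contains $\pi_\rho$ and hence equals $E_\rho$.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $g_j$ be periodic of period two, with $(g_0,g_1)=(0,2)$, $(1,1)$ or $(2,0)$
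according as $\g'$ has type $B_n$, $C_n$ or $D_n$. A sequence of nonnegative
integers with sum $n$ is the profile of $\pi^H$ for a distinguished orbit if
and only if, for every $j\ge0$,
\begin{equation}\label{eq:gaps}
 m_j-m_{j+1}\ge g_j\qquad\text{or}\qquad m_j=m_{j+1}=0 .
\end{equation}
\end{lemma}
\begin{proof}
Distinguished orbits correspond to partitions
$\lambda_0>\dots>\lambda_{l-1}$ into distinct parts, all even in type $C$ and
all odd in types $B,D$. Put $a_j=\lfloor\lambda_j/2\rfloor$ for $j<l$, and
$a_j=0$ for $j\ge l$. On the natural module, the $i$th smallest positive
eigenvalue of $H$ has multiplicity $|\{j:a_j\ge i\}|$. It contributes a
determinant of the first kind of this size, in which the exponent $j$ occurs
exactly when $a_j\ge i$. Together these determinants contribute $a_j$ to $m_j$.
In type $C$ there is nothing else, and the claim follows.

In the orthogonal case, $l$ is odd in type $B$ and even in type $D$. The kernel
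of $H$ contributes the roots of $\mathfrak{so}_l$, with the nonnegative
exponents among $l-2,l-4,\dots$. Thus $m_j=a_j+1$ if $j<l$ and
$j\equiv l\pmod2$, and $m_j=a_j$ otherwise. The inequalities
$a_0>\dots>a_{l-1}\ge0$ give \eqref{eq:gaps}. Conversely, a sequence satisfying
\eqref{eq:gaps} is weakly decreasing. Let $l$ be the first index of the
required parity with $m_l=0$. The same formulas then define integers
$a_0>\dots>a_{l-1}\ge0$, and so a distinguished partition.
\end{proof}

\subsection{The profile of \texorpdfstring{$\pi_\rho$}{the vacuum}}
Label each variable by the corresponding coordinate $c$ of $\rho$, and order
the variables by their labels. Consider the roots $\gamma\in R^+$ whose largest
variable is the one labelled $c$. The table lists the numbers $(\rho,\gamma)$
for these roots. In the last row the list is empty for $c=0$.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
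\begin{tabular}{@{}llllll@{}}\toprule
$\g$&$q$&$\g'$&$c$&numbers $(\rho,\gamma)$&$(A,B)$\\\midrule
$B_n$&odd&$C_n$&$\frac12,\dots,n-\frac12$&$1,\dots,2c-1$ and $c$
 &$(\lceil\frac p2\rceil,\lfloor\frac p2\rfloor)$\\
$B_n$&even&$B_n$&$\frac12,\dots,n-\frac12$&$1,\dots,2c$
 &$(\frac{p-1}2,\frac{p+1}2)$\\
$C_n$&odd&$B_n$&$1,\dots,n$&$\frac12,\frac22,\dots,\frac{2c}2$ without $\frac c2$
 &$(p-1,p+1)$\\
$C_n$&even&$C_n$&$1,\dots,n$&$1,\dots,2c-1$
 &$(\frac{p-1}2,\frac{p+1}2)$\\
$D_n$&any&$D_n$&$0,\dots,n-1$&$1,\dots,2c-1$ with $c$ twice
 &$(\lfloor\frac p2\rfloor+1,\lceil\frac p2\rceil-1)$\\\bottomrule
\end{tabular}
\end{center}
In the lexicographically leading monomial of $\pi_\rho$, the exponent of the
variable $c$ is the number of multiples of $p$ in its list. This number is $0$
for the first $A$ values of $c$ and $1$ for the next $B$ values. It increases
by $2$ when $c$ increases by $A+B$. Hence the profile of $\pi_\rho$ is the
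sequence $A,B,A,B,\dots$, cut off when the sum reaches $n$:
\[
 m_0=\min(n,A),\quad m_1=\min(n-m_0,B),\quad m_2=\min(n-m_0-m_1,A),\quad\dots
\]

\begin{proof}[Proof of Theorem~\ref{thm:main} in types $B,C,D$]
By Theorem~\ref{thm:uniform} and Lemmas~\ref{lem:profile} and~\ref{lem:gaps},
we must decide when this sequence satisfies \eqref{eq:gaps}. Recall that
$n\ge2$.

\emph{Suppose $\g'=C_n$.} The sequence must decrease strictly until it reaches
zero, and stay there. If $A\le B$, this means $n<2A$. For $\g=B_n$ with $p$
even we obtain $p>n$, and $p\ne2n-1$ is automatic. For $\g=C_n$ with $q$ even
we obtain $p\ge n+2$. There remains $\g=B_n$ with $pq$ odd, where $A=B+1$. The
condition is then $n\le A+B+(B-1)=3B$, that is, $2n\le3(p-1)$. This includes
$p=1$, when the sequence begins $1,0,1$ and fails.

\emph{Suppose $\g'=B_n$.} Here $A<B$. The condition holds if $n\le A$. If
$n>A$, the inequality $m_1\le m_0=A$ forces $m_1=n-A$ and $m_2=0$, and then
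$m_1\ge2$ is required. So the condition is $n\le2A$ and $n\ne A+1$. For
$\g=B_n$ with $q$ even this reads $p>n$ and $p\ne2n-1$. For $\g=C_n$ with $q$
odd it reads $p\ge\lceil n/2\rceil+1$ and $p\ne n$.

\emph{Suppose $\g'=D_n$.} If $p$ is odd, then $A=B+1$. The inequality
$m_0-m_1\ge2$ means $n\le2A-2=p-1$, and in that case $m_2=0$. If $p$ is even,
then $A=B+2$, and the condition holds for $n\le A+B=p$. Together these two
ranges are $p\ge2\lceil n/2\rceil$. Finally let $p$ be even and $n>p$. The
inequality $m_2\le m_1=B$ forces $m_2=n-p$ and $m_3=0$, and then $m_2\ge2$ is
required. This gives $2\le n-p\le p/2-1$, that is, $2n/3<p\le n-2$.
\end{proof}

\begin{example}
For $L_{-11}(D_9)$ we have $p=5$, and the profile is $(3,2,3,1)$. Since
$m_0-m_1<2$, this vertex algebra is not quasi-lisse. In \cite{ADS} this case
requires a tensor decomposition of a simple $W$-algebra and an estimate of
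character growth.
\end{example}

\section{Quasi-lisse levels in types
\texorpdfstring{$G_2$ and $F_4$}{G2 and F4}}\label{sec:FG}
In these two types the dimension of $\OO_\rho$ decides the question. Put
$b(p)=|R_\rho|$, which is half the codimension of $\OO_\rho$. If
$R=\Phi^\vee$, then $(\rho,\gamma)$ is the height of $\gamma$. The number of
positive roots of height $j$ is the number of exponents $\varepsilon_i$ of $W$
with $\varepsilon_i\ge j$ \cite{Kostant}. Hence
\begin{equation}\label{eq:exponents}
 b(p)=\sum_i\lfloor\varepsilon_i/p\rfloor\qquad\text{if }R=\Phi^\vee .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} in types $G_2,F_4$]
By the tables in \cite[Section~8.4]{CM}, an orbit is distinguished exactly when
half its codimension lies in $\{0,1\}$ in type $G_2$, and in $\{0,1,2,4\}$ in
type $F_4$.

For $G_2$ with $3\nmid q$, the integers among the numbers $(\rho,\alpha)$,
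$\alpha\in\Phi^+$, are $1,2,3$. So $b(1)=3$, and $b(p)\le1$ for $p\ge2$. For
$3\mid q$, the exponents $1,5$ give $b(1)=6$, $b(2)=2$, and $b(p)\le1$ for
$p\ge4$.

For $F_4$ with $q$ odd, take $\rho=\frac12(11,5,3,1)$. The integers among the
numbers $(\rho,\alpha)$, $\alpha\in\Phi^+$, are
\[
 1,1,1,\ 2,2,2,\ 3,3,3,\ 4,4,\ 5,5,\ 6,\ 7,\ 8 .
\]
So $b(p)=16,7,4,3,2$ for $p=1,\dots,5$, and $b(p)\le1$ for $p\ge6$. For $q$
even, $p$ is odd. The exponents $1,5,7,11$ give $b(p)=24,6,4,2$ for
$p=1,3,5,7$, and $b(p)\le1$ for $p\ge9$. Theorem~\ref{thm:uniform} now gives
the two rows of the table.
\end{proof}

\section{Quasi-lisse levels in types
\texorpdfstring{$E_6,E_7,E_8$}{E6, E7, E8}}\label{sec:E}
In type $E$ several orbits may share a dimension, and we separate them with
Lemma~\ref{lem:vacuum}. Here $\g'=\g$, and \eqref{eq:exponents} applies with
the exponents
\[
 E_6:\ 1,4,5,7,8,11,\qquad E_7:\ 1,5,7,9,11,13,17,\qquad
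 E_8:\ 1,7,11,13,17,19,23,29 .
\]
The following table lists all distinguished orbits with their weighted Dynkin
diagrams in Bourbaki order \cite[Section~8.4]{CM}. The number $b$ counts the
positive roots that vanish on $H$, so it is half the codimension of the orbit.
The entry $\mathrm{ht}$ is $\theta(H)/2$. Both are read from the diagram. The
last column lists all $p$ for which \eqref{eq:exponents} gives $b(p)=b$.
\begin{center}\small
\begin{tabular}[t]{@{}llrrl@{}}\toprule
Orbit&Diagram&$b$&$\mathrm{ht}$&$p$\\\midrule
$E_6$&222222&0&11&$\ge12$\\
$E_6(a_1)$&222022&1&8&9--11\\
$E_6(a_3)$&200202&3&5&6, 7\\\midrule
$E_7$&2222222&0&17&$\ge18$\\
$E_7(a_1)$&2220222&1&13&14--17\\
$E_7(a_2)$&2220202&2&11&12, 13\\
$E_7(a_3)$&2002022&3&9&10, 11\\
$E_7(a_4)$&2002002&5&7&8\\
$E_7(a_5)$&0002002&7&5&6\\\bottomrule
\end{tabular}\qquad
\begin{tabular}[t]{@{}llrrl@{}}\toprule
Orbit&Diagram&$b$&$\mathrm{ht}$&$p$\\\midrule
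$E_8$&22222222&0&29&$\ge30$\\
$E_8(a_1)$&22202222&1&23&24--29\\
$E_8(a_2)$&22202022&2&19&20--23\\
$E_8(a_3)$&20020222&3&17&18, 19\\
$E_8(a_4)$&20020202&4&14&15--17\\
$E_8(b_4)$&20020022&5&13&14\\
$E_8(a_5)$&20020020&6&11&12, 13\\
$E_8(b_5)$&00020022&7&11&none\\
$E_8(a_6)$&00020020&8&9&10, 11\\
$E_8(b_6)$&00020002&10&8&9\\
$E_8(a_7)$&00002000&16&5&6\\\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main} in types $E_6,E_7,E_8$]
If $p$ is not listed for the given type, no distinguished orbit has the
dimension of $\OO_\rho$. By Theorem~\ref{thm:uniform}, $L_k$ is not
quasi-lisse.

If $p$ is listed, take $\nu=H/2\in P$ for the orbit in its row. In every row
$\mathrm{ht}<p$, so $0\le(\nu,\gamma)<p$ for all positive roots $\gamma$. Thus
$\pi_\nu=\pi^H$, and by (D) the orbit $\OO_\nu$ is the distinguished orbit of
that row. Moreover $|R_\nu|=b=|R_\rho|$, so $\OO_\rho=\OO_\nu$ by
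Lemma~\ref{lem:vacuum}. Hence $L_k$ is quasi-lisse. The listed values of $p$
are those of Theorem~\ref{thm:main}, whose proof is now complete.
\end{proof}

\end{document}
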